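\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\d{\partial}
\def\e{\epsilon}
\def\cA{\mathcal{A}}
\def\cP{\mathcal{P}}

\begin{document}

\title{A short proof of the classification of\\ integrable viscous conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arsie, Lorenzoni and Moro showed by a direct calculation that, through the fifth order in the deformation parameter, integrable viscous conservation laws are classified by one function, the viscous central invariant. We give a short proof that can be checked entirely by hand. All commuting flows are obtained at once from a linear equation generalizing the Cole--Hopf transformation, and uniqueness is reduced to the Burgers equation by freezing the coefficients. The argument also gives the classification to all orders, as conjectured by those authors.
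\end{abstract}

\section{Introduction}
In \cite{ALM} A.~Arsie, P.~Lorenzoni and A.~Moro studied the formal conservation laws
\begin{equation}\label{law}
u_t=\d_x\omega,\qquad \omega=u^2+\e\,a(u)u_x+O(\e^2),
\end{equation}
that retain all the symmetries $u_\tau=\d_xf(u)$ of the Hopf equation. A Miura transformation removes $u_x$ from the higher corrections and leaves the normal form
\begin{align*}
\omega={}&u^2+\e\,a u_x+\e^2b_1u_{xx}+\e^3c_1u_{xxx}+\e^4\left(d_1u_{4x}+d_2u_{xx}^2\right)\\
&+\e^5\left(e_1u_{5x}+e_2u_{xx}u_{xxx}\right)+\dots,
\end{align*}
whose coefficients are functions of $u$. Their main result \cite[Theorem 4.1]{ALM} concerns the viscous case $a\neq0$. It says that, modulo $\e^6$, the function $a$ parameterizes the integrable normal forms together with their symmetries, and is a complete Miura invariant. They conjectured that this remains true to all orders (\cite[Conjecture 4.2]{ALM}, see also \cite{ALM2}).

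The proof in \cite{ALM} solves the commutativity conditions order by order for the eighteen coefficients of a general symmetry. These are differential polynomials in $f,a,b_1,\dots$, and the last seven are omitted there because of their size. As reported in \cite{ALM}, J.~Ekstrand extended the result up to $O(\e^{12})$. Ferapontov, Novikov and Roustemoglou \cite{FNR} met equations of this class among the reductions of the Mikhalev system, and verified the commutativity of two flows up to $\e^8$. We are not aware of an earlier proof that avoids such expansions.

\bigskip

The proof given here rests on two observations.
\begin{itemize}
\item The symmetries need not be computed. Their currents are the averages $\mu(f)/\mu(1)$, where $\mu$ is a suitably normalized formal distribution in an auxiliary variable $p$ that solves the linear equation
$$\e\,a(p)\,\d_x\mu=(p-u)\mu .$$
Commutativity follows in a few lines, for all $a$ and $f$ and to all orders.
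\item Near a constant state every viscous law is a perturbation of the Burgers equation. The leading part of the difference of two integrable normal forms therefore satisfies a linear equation with numerical coefficients, in which no arbitrary function appears. This equation has only the zero solution.
\end{itemize}
We obtain both the theorem of \cite{ALM}, assuming commutativity only up to a finite order, and the conjecture.

Several ingredients have appeared before. The triangularity property behind Section 2 is found in \cite{LZ} and \cite{ALM}, and we include a short proof. Lemma \ref{all} uses the symbolic method of Gel'fand and Dikii \cite{GD} with a divisibility argument of the kind developed by Sanders and Wang \cite{SW}. Obstructions for perturbations of the Burgers equation were studied at the lowest order in \cite{KPR}. The work closest to our uniqueness proof is that of Hern\'andez Iglesias \cite{HI} on tau-symmetric Hamiltonian deformations. He linearizes the commutativity condition at the first two KdV Hamiltonians, orders monomials by their degree in $u_x$ and eliminates terms by means of symbols. We use the same scheme with Burgers in place of KdV. No result of these papers is assumed below.

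Section 2 fixes the notation and recalls the normal form. The commuting flows are constructed in Section 3. Section 4 treats the linear equation attached to the Burgers hierarchy, and Section 5 contains the classification theorem.

\section{Currents and their normal form}
Let $u$ range over an open interval $I$. We write $\d=\d_x$, $u_s=\d^su$ and $\cA=C^\infty(I)[u_1,u_2,\dots]$. The monomial $u_{s_1}\cdots u_{s_n}$, with all $s_i\ge1$, has \emph{degree} $s_1+\dots+s_n$ and \emph{length} $n$. Functions of $u$ have degree and length zero.

A \emph{current} is a series $\alpha=\sum_{k\ge0}\e^k\alpha_k$ with $\alpha_k\in\cA$ homogeneous of degree $k$. The derivative along the flow $u_t=\d\alpha$ and the bracket used in \cite{ALM} are
$$
D_\alpha=\sum_{s\ge0}(\d^{s+1}\alpha)\frac{\d}{\d u_s},\qquad \{\alpha,\beta\}=D_\beta\alpha-D_\alpha\beta .
$$
One has $[D_\alpha,\d]=0$ and $[D_\beta,D_\alpha]=D_{\{\alpha,\beta\}}$. Hence the bracket satisfies the Jacobi identity, and two flows commute exactly when the bracket of their currents vanishes. The currents $1$ and $u$ are central. We adopt the convention $\e^\infty=0$.

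\begin{definition}
Let $\omega=u^2+\e\,a(u)u_1+O(\e^2)$ be a current, and let $N\le\infty$. The function $a$ is the viscous central invariant of $\omega$. We call $\omega$ a normal form if $\omega_k$ is free of $u_1$ for all $k\ge2$. We call it integrable up to order $N$ if for every $f\in C^\infty(I)$ there is a current $\omega_f=f(u)+O(\e)$ with $\{\omega_f,\omega\}=O(\e^{N+1})$.
\end{definition}

For $r\ge2$ let $L_r$ be the $C^\infty(I)$-linear derivation of $\cA$ given by
$$
L_ru_s=\frac1{r!}\sum_{\substack{j_1+\dots+j_r=s+1\\ j_1,\dots,j_r\ge1}}\frac{(s+1)!}{j_1!\cdots j_r!}\,u_{j_1}\cdots u_{j_r}.
$$
It raises the degree by $1$ and the length by $r-1$. For instance,
\begin{gather*}
L_2u_1=u_1^2,\quad L_2u_2=3u_1u_2,\quad L_2u_3=4u_1u_3+3u_2^2,\quad L_2u_4=5u_1u_4+10u_2u_3,\\
L_3u_1=0,\quad L_3u_2=u_1^3,\quad L_3u_3=6u_1^2u_2 .
\end{gather*}
The Fa\`a di Bruno formula gives
\begin{equation}\label{hopf}
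\{\beta,f(u)\}=\sum_s\left(\d^{s+1}f-f'u_{s+1}\right)\frac{\d\beta}{\d u_s}=\sum_{r\ge2}f^{(r)}(u)L_r\beta .
\end{equation}

\begin{lemma}\label{tri}
If $\beta\in\cA$ is nonzero and has no term of degree zero, then $L_2\beta$ depends on $u_1$. In particular $L_2\beta\ne0$. Every element of degree $k\ge2$ is the sum of an element free of $u_1$ and of some $L_2\beta$ with $\deg\beta=k-1$.
\end{lemma}
\begin{proof}
For a monomial $P=u_1^{i_1}u_2^{i_2}\cdots\neq1$ we have
$$
L_2P=\Big(i_1+\sum_{s\ge2}(s+1)i_s\Big)u_1P+\text{terms in which $u_1$ has exponent $i_1$},
$$
and the number in brackets is positive. So $L_2$ raises the highest exponent of $u_1$ by exactly one. The second claim follows from the same formula by induction on that exponent.
\end{proof}

As in \cite{ALM}, we use the Miura transformations obtained by composing changes of variable $u\to u+\e^k\d\beta$ with $\deg\beta=k-1$, for $k=1,2,\dots$. Such a change replaces a current $\alpha$ by $\alpha+\e^kD_\alpha\beta$, which in the new variable reads
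\begin{equation}\label{miura}
\alpha+\e^k\{\beta,\alpha_0\}+O(\e^{k+1}).
\end{equation}
Being a change of variable, it preserves commutativity up to any given order.

\begin{proposition}\label{nf}
Let $\omega=u^2+\e\,a(u)u_1+O(\e^2)$ be a current.
\begin{enumerate}
\item[(i)] Miura transformations preserve $a$, and one of them brings $\omega$ to a normal form.
\item[(ii)] If a current $\gamma=O(\e)$ satisfies $\{\gamma,\omega\}=O(\e^{n})$, then $\gamma=O(\e^{n})$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{hopf} and \eqref{miura}, the $k$-th change of variable adds $2L_2\beta$ to $\omega_k$ and leaves the lower orders alone. For $k=1$ we have $\beta=\beta(u)$ and $L_2\beta=0$. For $k=2,3,\dots$ in turn, Lemma \ref{tri} provides a $\beta$ that makes $\omega_k$ free of $u_1$. This proves (i). If $\e^k\gamma_k$ is the first nonzero term of $\gamma$, then $\{\gamma,\omega\}$ starts with $2\e^kL_2\gamma_k\ne0$, which proves (ii).
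\end{proof}

A general Miura transformation preserving the inviscid limit has the form $u\to u+\e g(u)u_1+O(\e^2)$. It agrees with one of the above to first order, so it preserves $a$ too.

\section{Commuting flows for an arbitrary central invariant}
Let $a$ vanish nowhere on $I$. For a function $g(p)$ of an auxiliary variable $p\in I$, put $\delta_j(g)=g^{(j)}(u)/j!$. By a \emph{distribution} we mean a series $\mu=\sum_{k\ge0}\e^k\mu_k$ in which each $\mu_k$ is a finite combination of the $\delta_j$ with coefficients in $\cA$. Thus $\mu(g)\in\cA[[\e]]$.

A distribution can be multiplied by an element of $\cA[[\e]]$. It can also be multiplied by a function $h(p)$, and differentiated by $D=\d$ or $D=D_\alpha$, according to
$$(h(p)\mu)(g)=\mu(hg),\qquad (D\mu)(g)=D(\mu(g)).$$
Multiplication by $h(p)$ commutes with all these operations. The Leibniz rule gives
\begin{equation}\label{shift}
(p-u)\delta_0=0,\qquad (p-u)\delta_{j+1}=\delta_j,\qquad \d\delta_j=(j+1)u_1\delta_{j+1}.
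\end{equation}

Let us consider the linear equation
\begin{equation}\label{lin}
T\mu=0,\qquad T=\e\,a(p)\,\d-p+u,
\end{equation}
that is, $(p-u)\mu_k=a(p)\d\mu_{k-1}$ with $\mu_{-1}=0$. By \eqref{shift} this recursion is always solvable, and it fixes $\mu_k$ up to a multiple of $\delta_0$. Consequently, \emph{for a nowhere vanishing function $h$, there is exactly one solution with a prescribed value of $\mu(h)$.}

\begin{theorem}\label{exist}
Let $\mu$ be the solution of \eqref{lin} with $\mu(a)=1$. Then
$$\omega_f=\frac{\mu(f)}{\mu(1)},\qquad f\in C^\infty(I),$$
are currents satisfying $\omega_f=f(u)+O(\e)$, $\ \omega_{u^2}=u^2+\e\,a(u)u_1+O(\e^2)$ and $\{\omega_f,\omega_g\}=0$.
\end{theorem}
\begin{proof}
We have $\mu_0=\delta_0/a(u)$, and by induction the coefficients of $\mu_k$ have degree $k$. So $\omega_f$ is a current starting with $f(u)$. Evaluating \eqref{lin} on $1$ and on $p$ gives
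$$\mu(p)-u\mu(1)=\e\,\d\mu(a)=0,\qquad \mu(p^2)-u\mu(p)=\e\,\d\mu(ap)=\e u_1+O(\e^2),$$
whence the expansion of $\omega_{u^2}$.

Write $D_f$ for $D_{\omega_f}$ and set $T_f=\e\,a(p)D_f-f(p)+\omega_f$. Since
$$[T,T_f]=\e\,a(p)\left(\d\omega_f-D_fu\right)=0,$$
the distribution $T_f\mu$ solves \eqref{lin}. Its value on $1$ is
$$\e D_f\mu(a)-\mu(f)+\omega_f\,\mu(1)=0,$$
so $T_f\mu=0$ by uniqueness. Evaluating this identity on $g/a$ gives $\e D_f\mu(g)=\mu(fg/a)-\omega_f\,\mu(g/a)$ for every $g$. Therefore
\begin{align*}
\e\,\mu(1)\,D_f\omega_g&=\e D_f\mu(g)-\omega_g\,\e D_f\mu(1)\\
&=\mu(fg/a)-\omega_f\,\mu(g/a)-\omega_g\,\mu(f/a)+\omega_f\omega_g\,\mu(1/a).
\end{align*}
The last expression is symmetric in $f$ and $g$, so $D_f\omega_g=D_g\omega_f$.
\end{proof}

\noindent{\bf Example.} Evaluating \eqref{lin} on $p^n$ gives $\omega_{u^{n+1}}=(u+\e\d)\,\omega_{u^n}$ when $a=1$, which is the Burgers hierarchy. When $a=u$ it gives $\omega_{u^{n+1}}=u(1-\e\d)^{-1}\omega_{u^n}$, which is the hierarchy of the viscous Camassa--Holm equation in \cite[Section 5]{ALM}.

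\begin{remark}
The motivation for \eqref{lin} is the following. If $u=\varphi_x$ and $\omega_f=\varphi_\tau$, the equations $T\mu=T_f\mu=0$ are those satisfied by
$$\mu=\rho(p)\exp\frac{px+f(p)\tau-\varphi}{\e\,a(p)},$$
and the normalization $\int a\mu\,dp=1$ defines $\varphi$ implicitly. For $a=1$ this is the Cole--Hopf formula, as used in \cite[Remark 4.3]{ALM}.
\end{remark}

\begin{remark}\label{closed}
The currents can be written in closed form. Let $S$ be the $\cA[[\e]]$-linear shift $\delta_j\mapsto\delta_{j+1}$. The distribution $\nu=a(p)\mu$ solves \eqref{lin} with $\nu(1)=1$, so $\nu=\sum_{k\ge0}(\e Sa(p)\d)^k\delta_0$. Moreover $\mu=\mu(1)\delta_0+\sigma$ with $\sigma=\e S\d\nu$. Eliminating $\mu(1)$ by means of $\mu(a)=1$, we get
$$\omega_f=f(u)+\frac{a(u)\,\sigma(f)}{1-\sigma(a)} .$$
For example, the $\e^2$ term of $\omega_{u^2}$ is $aa'u_2+\frac32aa''u_1^2$, which gives the value $b_1=aa'$ found in \cite{ALM}. Every coefficient is a universal polynomial in $a$, $f$ and their derivatives. So $\{\omega_f,\omega_g\}=0$ is a family of polynomial identities, and it remains valid when $a$ has zeros.
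\end{remark}

\section{Infinitesimal deformations of the Burgers equation}
In this section the coefficients are polynomial in $u$, and we omit $\e$, whose power is recorded by the degree. We give $u_s$ the \emph{weight} $s+1$, for $s\ge0$. Weights add under the bracket. By the example above, the currents
$$B_2=u^2+u_1,\qquad B_3=u^3+3uu_1+u_2,$$
of weights $2$ and $3$, commute. Let $\cP=\mathbb R[u_1,u_2,\dots]$, and denote by $\beta^{[n]}$ the component of length $n$ of $\beta\in\cP$. On $\cP$ the weight is the degree plus the length. Put
$$Q_r=\d^r-\sum_{s\ge0}u_{s+r}\frac{\d}{\d u_s},\qquad M=\sum_{s\ge1}(L_2u_{s+1})\frac{\d}{\d u_s}.$$
Applied to a monomial, $Q_r$ keeps those terms of the Leibniz expansion of $\d^r$ in which \emph{at least two factors are differentiated}. On $\cP$ it preserves the length, while $M$ raises it by one. Finally, put
\begin{equation}\label{XY}
X=2L_2-Q_2,\qquad Y=6L_3+3(M+u_1\d)-Q_3 .
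\end{equation}

The definition of the bracket gives $\{\beta,u_{r-1}\}=-Q_r\beta$. Together with \eqref{hopf}, this shows that $X=\{\cdot\,,B_2\}$. For $\beta\in\cP$, using $\d^{s+1}(uu_1)=uu_{s+2}+L_2u_{s+1}$, we also find
$$\{\beta,uu_1\}=(M-u_1\d-uQ_2)\beta,\qquad X(u\beta)=uX\beta-2u_1\d\beta .$$
It follows that
\begin{equation}\label{B3}
\{\beta,B_3\}=3uX\beta+(Y-6u_1\d)\beta=X(3u\beta)+Y\beta,\qquad\beta\in\cP .
\end{equation}
Thus the variations $\eta$ of $B_2$ and $3u\eta+\kappa$ of $B_3$ preserve commutativity to first order if and only if
\begin{equation}\label{key}
X\kappa=Y\eta .
\end{equation}
In the three lemmas below, \emph{$\eta\in\mathbb R[u_2,u_3,\dots]$ is homogeneous of weight $m\ge3$, and $\kappa\in\cP$ is homogeneous of weight $m+1$.} The first two lemmas suffice for the theorem of \cite{ALM}. The first and the third suffice for the classification to all orders.

\begin{lemma}\label{linear}
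If \eqref{key} holds in lengths $2$ and $3$, then $\eta^{[1]}=0$.
\end{lemma}
\begin{proof}
Otherwise we may assume $\eta^{[1]}=u_k$, where $k=m-1\ge2$. Let $\lambda$ and $\gamma$ be the coefficients of $u_{k+1}$ and $u_1u_{k-1}$ in $\kappa$. The two components of \eqref{key} are
\begin{align*}
(2\lambda-3)L_2u_{k+1}&=3u_1u_{k+1}+Q_2\kappa^{[2]}-Q_3\eta^{[2]},\\
2L_2\kappa^{[2]}&=6L_3u_k+\left[3(M+u_1\d)\eta^{[2]}+Q_2\kappa^{[3]}-Q_3\eta^{[3]}\right].
\end{align*}
Here $Q_2(u_iu_j)=2u_{i+1}u_{j+1}$, the term $Q_3\eta^{[2]}$ is free of $u_1$ and $u_2$, and the square bracket is at most linear in $u_1$. We compare the coefficients of $u_1u_{k+1}$ and $u_2u_k$ in the first line, and of $u_1^2u_{k-1}$ in the second. For $k\ge3$ we obtain
$$(2\lambda-3)(k+2)=3,\qquad(2\lambda-3)\binom{k+2}2=2\gamma,\qquad 2(k+1)\gamma=6\binom{k+1}2 .$$
So $\frac34(k+1)=\gamma=\frac32k$, which forces $k=1$, a contradiction. For $k=2$ the three equations read $4(2\lambda-3)=3$, $3(2\lambda-3)=2\gamma$ and $4\gamma=6$, and they are again incompatible.
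\end{proof}

\begin{lemma}\label{quad}
Let $\eta=q+bu_{m-1}$, where $q=u_2^2$ or $q=u_2u_3$, and $b\in\mathbb R$. Then \eqref{key} cannot hold in all lengths $\ge3$.
\end{lemma}
\begin{proof}
Suppose it does. The terms of $Y\eta$ have length at most $4$, so by Lemma \ref{tri} those of $\kappa$ have length at most $3$. The components of lengths $4$ and $3$ are
\begin{gather}
L_2\kappa^{[3]}=3L_3q,\label{l4}\\
3(M+u_1\d)q+Q_2\kappa^{[3]}=2L_2\kappa^{[2]}-6bL_3u_{m-1}.\label{l3}
\end{gather}
Since $L_2$ is injective, \eqref{l4} gives $\kappa^{[3]}=\frac65u_1^2u_2$ in the first case and $\kappa^{[3]}=\frac12u_1^2u_3+\frac{33}{14}u_1u_2^2$ in the second. The tables list the coefficients of all the polynomials that enter \eqref{l3}. Their last rows define a linear form $\ell$ by its values on monomials.
{\small
$$
\renewcommand{\arraystretch}{1.2}\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccc}
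q=u_2^2&u_1^2u_4&u_1u_2u_3&u_2^3\\\hline
L_2(u_1u_4)&6&10&0\\
L_2(u_2u_3)&0&7&3\\
L_3u_5&15&60&15\\\hline
(M+u_1\d)q&0&10&6\\
Q_2\kappa^{[3]}&0&\frac{24}5&\frac{12}5\\\hline
\ell&5&-3&7
\end{array}
\quad
\begin{array}{c|cccc}
q=u_2u_3&u_1^2u_5&u_1u_2u_4&u_1u_3^2&u_2^2u_3\\\hline
L_2(u_1u_5)&7&15&10&0\\
L_2(u_2u_4)&0&8&0&10\\
L_2(u_3^2)&0&0&8&6\\
L_3u_6&21&105&70&105\\\hline
(M+u_1\d)q&0&6&5&13\\
Q_2\kappa^{[3]}&0&2&\frac{33}7&\frac{73}7\\\hline
\ell&15&-5&-3&4
\end{array}
$$}%
The form $\ell$ annihilates the upper block of rows, hence the right-hand side of \eqref{l3}. On the left-hand side it takes the values $\frac{192}5$ and $\frac{270}7$ respectively, a contradiction.
\end{proof}

\begin{lemma}\label{all}
If \eqref{key} holds, then $\eta=0$.
\end{lemma}
\begin{proof}
Let $Z$ be the space of all $\zeta\in\cP$ of weight $m$ such that $Y\zeta\in X\cP$. The Jacobi identity gives $\{X\beta,B_3\}=X\{\beta,B_3\}$, which by \eqref{B3} means $YX\beta=X(Y-6u_1\d)\beta$. Hence $X\beta\in Z$ for every $\beta\in\cP$ of weight $m-2$. We shall reduce $\eta$ to zero by adding such elements.

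By Lemma \ref{linear}, $\eta^{[1]}=0$. Since $\eta$ is free of $u_1$ and $Q_2(u_iu_j)=2u_{i+1}u_{j+1}$, we have $\eta^{[2]}=Q_2\beta$ for some $\beta\in\cP$ of length $2$. Adding $X\beta$ removes this component.

Suppose now that the shortest component of $\zeta\in Z$ has length $n\ge3$, and write $Y\zeta=X\chi$ with $\chi\in\cP$ of weight $m+1$. We identify $u_{s_1}\cdots u_{s_l}$ with the symmetrization of $\xi_1^{s_1-1}\cdots\xi_l^{s_l-1}$. The elements of $\cP$ of length $l$ then become the symmetric polynomials in $\xi_1,\dots,\xi_l$, and $Q_r$ becomes multiplication by $(\sum\xi_i)^r-\sum\xi_i^r$. In terms of the elementary symmetric polynomials $E_j$,
$$Q_2=2E_2,\qquad Q_3=3(E_1E_2-E_3).$$
We have $\chi^{[1]}=0$, as otherwise $X\chi$ would contain $u_1u_m$. Since $Q_2$ is injective in lengths $\ge2$, we get successively $\chi^{[l]}=0$ for all $l<n$, and then
$$2E_2\,\chi^{[n]}=3(E_1E_2-E_3)\,\zeta^{[n]} .$$
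This is an identity in the polynomial ring $\mathbb R[E_1,\dots,E_n]$ with $n\ge3$, so $E_2$ divides $\zeta^{[n]}$. Thus $\zeta^{[n]}=Q_2\beta$ with $\beta\in\cP$ of length $n$, and all terms of $\zeta+X\beta\in Z$ are longer than $n$.

The length is bounded by the weight, so after finitely many steps we find that $\eta=X\beta$ for some $\beta\in\cP$ of weight $m-2$. If $\beta$ had a longest nonzero component $\beta^{[l]}$, then $\eta^{[l+1]}=2L_2\beta^{[l]}$ would depend on $u_1$ by Lemma \ref{tri}. Hence $\beta=0$ and $\eta=0$.
\end{proof}

\section{The classification}
In the calculation of \cite{ALM}, the $\e^k$ term of the normal form is fixed by the $\e^{k+1}$ term of the bracket, and the same shift appears in the next statement. The constraints displayed in \cite{ALM} correspond to $N\le5$. The case $N=6$ gives Theorem 4.1 of that paper, including the coefficients $e_1$ and $e_2$, and the case $N=\infty$ gives its Conjecture 4.2.

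\begin{theorem}\label{main}
Let $a\in C^\infty(I)$ vanish nowhere, and let $2\le N\le6$ or $N=\infty$.
\begin{enumerate}
\item[(i)] There are pairwise commuting currents $\Omega_f=f(u)+O(\e)$, $f\in C^\infty(I)$, such that $\Omega=\Omega_{u^2}$ is a normal form with viscous central invariant $a$.
\item[(ii)] If a normal form $\omega$ with invariant $a$ is integrable up to order $N$, then $\omega\equiv\Omega$ and $\omega_f\equiv\Omega_f$ modulo $\e^N$, for every $f$.
\item[(iii)] Two conservation laws \eqref{law} with nowhere vanishing invariants, both integrable up to order $N$, are Miura equivalent modulo $\e^N$ if and only if their invariants coincide.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Theorem \ref{exist} and Proposition \ref{nf}(i). Part (iii) follows from (ii) and Proposition \ref{nf}(i). In (ii) it is enough to prove $\omega\equiv\Omega$, since Proposition \ref{nf}(ii) then applies to $\omega_f-\Omega_f$. Suppose therefore that $\omega\not\equiv\Omega$ modulo $\e^N$.

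\medskip\noindent\emph{Freezing the coefficients.} The difference $\omega-\Omega$ is a series of monomials in $u_2,u_3,\dots$ with coefficients depending on $u$. Among the monomials that occur, consider those of least weight $m$, and choose one of them, $q$, of least degree $k$. Pick $c\in I$ at which the coefficient of $q$ is nonzero. We translate $u$ by $c$, drop the central terms $c^2+2cu$ from $\omega$ and $\Omega$, and rescale $\e$. In this way we may assume $c=0$ and $a(0)=1$.

From now on we replace all coefficients by their Taylor series at $u=0$, decompose by weight, and compute modulo $\e^{N+1}$, with the powers of $\e$ restored in $B_2$ and $B_3$. Both $\omega$ and $\Omega$ equal $B_2$ plus terms of higher weight. The lowest component $\eta$ of $\omega-\Omega$ has weight $m$, lies in $\mathbb R[u_2,u_3,\dots]$ and contains $q$. Proposition \ref{nf}(ii), applied to $B_2$, has the following consequence.
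\begin{itemize}
\item[$(*)$] If $\gamma=O(\e)$ is a nonzero current with lowest component $\bar\gamma$, then $X\bar\gamma$ is nonzero, and it is the lowest component of both $\{\gamma,\omega\}$ and $\{\gamma,\Omega\}$.
\end{itemize}

\noindent\emph{Reduction to Burgers.} Let $\theta=u^3+O(\e)$ and $\Theta=u^3+O(\e)$ be symmetries of $\omega$ and $\Omega$ respectively. The bracket $\{\theta-B_3,\omega\}=-\{B_3,\omega-B_2\}$ has only weights $\ge6$. By $(*)$, $\theta$ equals $B_3$ plus terms of higher weight. Hence
$$\{\theta-\Theta,\Omega\}=\{\omega-\Omega,\theta\}=\{\eta,B_3\}+\text{terms of weight}>m+3 .$$
By $(*)$ again, $\theta-\Theta$ has only weights $\ge m+1$. Write its component of weight $m+1$ as $3u\eta+\kappa$. Then $X(3u\eta+\kappa)=\{\eta,B_3\}$, and \eqref{B3} gives $X\kappa=Y\eta$. The operator $\d/\d u$ commutes with $X=2L_2-Q_2$ and annihilates $Y\eta$. So $\d\kappa/\d u=0$ by $(*)$, that is, $\kappa\in\cP$.

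\medskip\noindent\emph{Conclusion.} If $N=\infty$, this contradicts Lemma \ref{all}.

Let $N\le6$, and let $k_0<N$ be the least degree occurring in $\omega-\Omega$. The monomials free of $u_1$ with degree between $2$ and $5$ are $u_2,\dots,u_5$, $u_2^2$ and $u_2u_3$. So those of degree $k_0$ have weight at most $k_0+2$, while any monomial of higher degree has weight at least $k_0+2$. It follows that $k=k_0\le N-1$, and that $q$ is $u_k$, $u_2^2$ or $u_2u_3$.

The $\e^j$ term of the equation $X\kappa=Y\eta$ has degree $j+1$ and weight $m+3$, hence length $m+2-j$. We know the equation for $j\le k+1$, that is, in all lengths $\ge m+1-k$. If $q=u_k$, then $m=k+1$ and we contradict Lemma \ref{linear}. Otherwise $m=k+2$ equals $6$ or $7$, so $\eta$ is a nonzero multiple of some $q+bu_{m-1}$, and we contradict Lemma \ref{quad}.
\end{proof}

\begin{remark}
The theorem remains true if $a$ is only assumed to be nonzero on a dense subset of $I$, for instance if it is analytic and not identically zero. Existence is given by Remark \ref{closed}. In the proof above $c$ can be taken anywhere in a nonempty open set, so we can arrange that $a(c)\ne0$.
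\end{remark}

\begin{remark}
The inviscid flux $u^2$ can be replaced by any $h(u)$ with $h''$ nowhere zero. Indeed, by \eqref{hopf} the shortest component of $\{\beta,h\}$ is $h''L_2$ applied to the shortest component of $\beta$, so Proposition \ref{nf}(ii) holds for a current $\alpha=h+\e A(u)u_1+O(\e^2)$. If $\alpha$ is integrable up to order $N$, the same argument and the Jacobi identity show that its symmetries commute with each other up to that order. Theorem \ref{main} then applies to the symmetry starting with $u^2$, whose invariant is $a=2A/h''$. When $A$ vanishes nowhere, it shows that $\alpha$ is Miura equivalent to $\Omega_h$ modulo $\e^N$.
\end{remark}

\end{document}
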